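\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand*{\abs}[1]{\lvert#1\rvert}

\title{A double count shows that the path minimises\\ the average size of a connected set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haslegrave and Vince showed independently that the connected induced subgraphs of a connected $n$-vertex graph have average order at least $(n+2)/3$, and that only the path attains this value. We derive both statements from a single double count, using no induction and no earlier results. The same count also gives the corresponding theorem of Cambie, Jooken and Wagner for subtrees.
\end{abstract}

\section{Introduction}
How large is a typical connected piece of a connected graph? In a path the pieces are intervals, and a random interval covers about a third of the vertices. This note gives a short explanation of why no connected graph of the same order has a smaller average.

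The question was first asked for trees. Jamison \cite{Jam83} proved that the subtrees of an $n$-vertex tree have average order at least $(n+2)/3$, the path being the only extremal tree. When vertices of degree $2$ are forbidden, Vince and Wang \cite{VW10} raised the bound to $n/2$.

For general graphs one may average over subtrees, following Chin, Gordon, MacPhee and Vincent \cite{CGMV}, or over connected induced subgraphs, following Kroeker, Mol and Oellermann \cite{KMO18}. The latter authors conjectured that the path remains extremal in their setting, and with Balodis they verified this for block graphs \cite{BKMO}. The conjecture was settled independently by Vince \cite{Vin22} and Haslegrave \cite{Has22}. Cambie, Jooken and Wagner \cite{CJW} later adapted these arguments to subtrees.

Both proofs of the conjecture delete a vertex and apply induction, and both rely on a second induction to bound the average size of the connected sets containing that vertex. Most of the work lies in choosing the vertex. Vince does this through a case analysis of the block structure, with Jamison's theorem as an input. Haslegrave analyses a two-coloured auxiliary digraph to find a non-cutvertex lying in at least a fraction $2/(n+1)$ of the connected sets. The proof below needs neither the local bound nor a special vertex.

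Our one tool, enlarging a connected set by a shortest path, already appears in both papers. It is used in the inductive proofs of the local bound, \cite[Lemma 2]{Has22} and \cite[Theorem 3.1]{Vin22}. The closest precedent is \cite[Theorem 5.1]{Vin22}, where every connected set avoiding a fixed vertex is joined to that vertex in this way. What is new here is to do so for all vertices at once, and to observe that a set $T$ is then produced at most $2\abs{T}-2$ times.

Graphs are finite and simple, and a single vertex counts as a path. A \textit{connected set} of $G$ is a nonempty set $S\subseteq V(G)$ for which $G[S]$ is connected. Let $N(G)$ and $A(G)$ be, respectively, the number of connected sets and their average size.

\begin{thm}[Haslegrave \cite{Has22}, Vince \cite{Vin22}]\label{main}
Every connected graph $G$ on $n$ vertices satisfies $A(G)\geq(n+2)/3$. Equality holds exactly when $G$ is a path.
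\end{thm}

\section{Proof}
By a \textit{pair} we mean an ordered pair $(S,v)$, where $S$ is a connected set and $v\in V(G)\setminus S$. There are $N(G)(n-A(G))$ pairs, and we count them in a second way.

For each pair $(S,v)$, fix a shortest path in $G$ from $v$ to the set $S$. Adding the vertices of this path to $S$ gives a connected set $T$, the \textit{extension} of the pair. The last vertex $u$ of the path before it enters $S$ is the \textit{joint} of the pair. Since the path is shortest,
\begin{equation}\label{shape}
\parbox{0.8\textwidth}{$T\setminus S$ induces a path with ends $u$ and $v$ (possibly $u=v$), and $u$ is the only vertex of $T\setminus S$ with a neighbour in $S$.}
\end{equation}
For a connected set $T$, let $m(T)$ be the number of pairs with extension $T$.

\begin{lem}\label{count}
If $G[T]$ is a path then $m(T)\leq 2\abs{T}-2$. Otherwise $m(T)\leq\abs{T}$.
\end{lem}
\begin{proof}
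By \eqref{shape}, the sets $T$ and $S$ determine $u$, and hence $v$. So distinct pairs with extension $T$ have distinct sets $S$.

Suppose that $G[T]$ is a path. As $S$ and $T\setminus S$ are both connected sets, $S$ is one of the two pieces left by deleting one of the $\abs{T}-1$ edges of this path. Hence $m(T)\leq 2\abs{T}-2$.

For the second statement, suppose that $m(T)>\abs{T}$. Then two pairs $(S,v)$ and $(S',v')$ with extension $T$ and $S\neq S'$ have the same joint $u$. By \eqref{shape}, the components of $G[T]-u$ are $S$ and, if it is nonempty, $T\setminus(S\cup\{u\})$. For the same reason $S'$ is a component. Thus $T$ is the disjoint union of $S$, $\{u\}$ and $S'$, and no edge joins $S$ to $S'$. By \eqref{shape} again, each of $S'\cup\{u\}=T\setminus S$ and $S\cup\{u\}=T\setminus S'$ induces a path with $u$ as an end. Therefore $G[T]$ is a path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
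A connected set $T$ that does not induce a path has at least three vertices, so $\abs{T}<2\abs{T}-2$. Lemma \ref{count} therefore gives $m(T)\leq 2\abs{T}-2$ for every connected set $T$, strictly unless $G[T]$ is a path. Summing over all connected sets,
\[N(G)\bigl(n-A(G)\bigr)=\sum_T m(T)\leq\sum_T\bigl(2\abs{T}-2\bigr)=N(G)\bigl(2A(G)-2\bigr),\]
which rearranges to $A(G)\geq(n+2)/3$. If $G$ is not a path, the term $T=V(G)$ makes the inequality strict. If $G$ is a path, it has $n+1-k$ connected sets of size $k$ for $1\leq k\leq n$, so $A(G)=\binom{n+2}{3}/\binom{n+1}{2}=(n+2)/3$.
\end{proof}

\section{Final remarks}
The local bound used in \cite{Has22,Vin22} states that the connected sets containing a given vertex $r$ have average size $A(G;r)\geq(n+1)/2$. Although we did not need it, it follows by counting only the pairs with $r\in S$. Such a pair is determined by its extension $T$ and its joint $u\in T\setminus\{r\}$, because $S$ is the component of $G[T]-u$ containing $r$. Hence $n-A(G;r)\leq A(G;r)-1$.

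The count also proves the theorem of Cambie, Jooken and Wagner \cite[Theorem 1.2]{CJW} that Theorem \ref{main} holds with $A(G)$ replaced by the average order $\mu(G)$ of a subtree, not necessarily induced. Given a subtree $S$ and a vertex $v$ outside it, add the vertices and edges of a fixed shortest path from $v$ to $S$, obtaining a subtree $T$. Record the last edge $e$ of this path, directed towards $S$. Then $S$ is the component of $T-e$ containing the head of $e$, and the other component is a path from the tail of $e$ to $v$. So $T$ and the directed edge $e$ determine $(S,v)$. As $T$ has $2\abs{V(T)}-2$ directed edges, we obtain $n-\mu(G)\leq 2\mu(G)-2$. If equality holds and $n\geq 2$, then every directed edge of every subtree is recorded, including an edge of a spanning tree directed towards a leaf. That spanning tree is then a shortest path, hence induced, so $G$ is a path. Conversely, a path has $\mu(G)=A(G)=(n+2)/3$.

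Finally, using both bounds of Lemma \ref{count} in full gives
\[A(G)\geq\frac n2-\frac{1}{2N(G)}\sum_{P}\bigl(\abs{P}-2\bigr),\]
where $P$ ranges over the vertex sets of induced paths. In this sense induced paths are the only reason for the average to fall below $n/2$. Chen and Ma \cite{CM26} recently proved that $A(G)>n/2$ for connected graphs of minimum degree at least $3$, settling a conjecture of Vince \cite{Vin21}. It would be interesting to know whether their theorem also has a direct counting proof, in which the excess from induced paths is charged to sets $T$ with $m(T)<\abs{T}$.

\end{document}
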